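\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the EPContact dual pair theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller and Vizman showed that the contact group and the group of reparametrizations act with mutually symplectic orthogonal orbits on the manifold of weighted embeddings into a contact manifold.
We give a short proof in which neither of the two orthogonal complements is computed.
A tubular neighborhood provides a complement to the tangent space of each orbit, these complements are orthogonal, and both halves of the theorem follow from one symmetric lemma of linear algebra.
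We also give a shorter proof of their stronger result that the level sets of the right moment map are submanifolds on which the contact group acts with local smooth sections.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Two commuting Hamiltonian actions are called mutually completely orthogonal \cite{LM} if the tangent spaces $\mathfrak g$ and $\mathfrak h$ to their orbits satisfy
\begin{equation}\label{E:mco}
\mathfrak g=\mathfrak h^\perp\qquad\text{and}\qquad\mathfrak h=\mathfrak g^\perp
\end{equation}
at every point.
Their moment maps then form a dual pair in Weinstein's sense \cite{W83}.
In finite dimensions, \eqref{E:mco} follows from $\mathfrak g\perp\mathfrak h$ and a dimension count.
For a weak symplectic form no such count is available, and in general neither identity implies the other.

\subsection{The EPContact dual pair}

Let $(P,\xi)$ be a contact manifold and let $S$ be a closed manifold.
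Haller and Vizman \cite{HV} introduced a weakly symplectic Fr\'echet manifold $\mathcal E$ of weighted embeddings of $S$ into $P$.
It carries commuting Hamiltonian actions of $\Diff(P,\xi)$ and $\Diff(S)$, with moment maps
\begin{equation}\label{E:pair}
\mathfrak X(P,\xi)^*\xleftarrow{\quad J_L\quad}\mathcal E\xrightarrow{\quad J_R\quad}\Omega^1(S,|\Lambda|_S)\subseteq\mathfrak X(S)^*.
\end{equation}
Their main theorem \cite[Theorem~2.6]{HV} states that these actions satisfy \eqref{E:mco}.
We prove it anew, in the same generality, see Theorem~\ref{T:dp}.

The idea is to replace the dimension count by a pair of complements.
If there are subspaces $\mathcal V\perp\mathcal W$ such that $\mathfrak h+\mathcal V$ and $\mathfrak g+\mathcal W$ both equal the whole tangent space, then $\mathfrak g\perp\mathfrak h$ already implies \eqref{E:mco}, see Lemma~\ref{L:lin}.
We let $\mathcal V$ consist of the variations along the fibers of a tubular neighborhood, the weight being allowed to vary too, and we put $\mathcal W=\mathcal V^\perp$.
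The first decomposition is obtained by subtracting the tangential part of a variation.
The second holds because an affine function on a vector space can have any value and any derivative at the origin.

\subsection{Level sets of the moment maps}

Haller and Vizman also prove non-linear versions of the two identities \cite[Theorem~3.5 and Proposition~4.2(c)]{HV}.
The level sets of $J_R$ are submanifolds on which the contact group acts with local smooth sections, and the level sets of $J_L$ are the orbits of $\Diff(S)$.
We recover these statements in Theorem~\ref{T:levels} and Proposition~\ref{P:left}.
The main step is again affine interpolation along the fibers of the tubular neighborhood.
Their subsequent study of reduced spaces and coadjoint orbits is not revisited here.

\subsection{Earlier work}

The pair \eqref{E:pair} is a relative of the ideal fluid dual pair of Marsden and Weinstein \cite{MW} and of the EPDiff dual pair of Holm and Marsden \cite{HM}.
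For these, rigorous proofs were given by Gay-Balmaz and Vizman \cite{GBV}.

The only earlier proof of Theorem~\ref{T:dp} known to us is the one in \cite{HV}.
It determines $\mathfrak h^\perp$ and $\mathfrak g^\perp$ separately.
Each half requires a lemma about the dual density bundle \cite[Lemmas~2.7 and~2.8]{HV}, proved with Stokes' theorem, and the extension of a compatible $1$-jet to a homogeneous function.
Our argument has no counterpart of these two lemmas.
It involves no integration by parts, no compatibility condition on jets, and no formula for the infinitesimal action of $\Diff(S)$ on the weights.

Some of our ingredients are borrowed.
Prescribing normal derivatives by fiberwise affine functions is a standard device.
In \cite[Lemma~3.1]{HV} such functions provide a complement to an isotropy algebra.
Lemma~\ref{L:lin} is elementary and we claim no novelty for it; see \cite[Section~2]{CC} for related facts on splittings of symplectic vector spaces.
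The submanifold chart in Section~\ref{S:levels} is essentially that of \cite[Lemma~3.3]{HV}, and like the original it rests on Lychagin's chart for the contact group \cite{Ly}.
Our contribution there is the verification.
The chart and its inverse are described by a single incidence relation, so no compositions have to be computed.
None of the lemmas of \cite{HV} is used in our proofs.

\subsection{Structure of the paper}

Section~\ref{S:dp} recalls the setting and contains the complete proof of the dual pair theorem.
Section~\ref{S:levels} treats the level sets of the two moment maps.

\section{Weighted embeddings and the dual pair}\label{S:dp}

Throughout, $S$ is a closed manifold and $(P,\xi)$ is a contact manifold, which need not be compact or coorientable.
Smoothness in infinite dimensions is understood as in \cite{KM}.

\subsection{The two actions and their moment maps}

We first recall the symplectization, see \cite[Appendix~4]{A}.
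Put $L=TP/\xi$, and let $M\subseteq L^*\subseteq T^*P$ be the set of non-zero covectors annihilating $\xi$, with projection $\pi\colon M\to P$.
The tautological form $\theta_m(v)=m(T\pi\cdot v)$ has a symplectic differential $\omega=d\theta$ on $M$.
A contact diffeomorphism $g$ has a cotangent lift $\hat g\in\Diff(M)$, which preserves $\theta$ and commutes with multiplication by $\mathbb R^\times$.
Reduction modulo $\xi$ identifies the space $\mathfrak X(P,\xi)$ of contact vector fields with $\Gamma^\infty(L)$.
Equivalently, $h_X(m)=m(X)$ identifies it with the space of smooth functions on $M$ which are homogeneous of degree one under $\mathbb R^\times$.
The lift $\hat X$ of $X$ to $M$ satisfies
\begin{equation}\label{E:ham}
i_{\hat X}\omega=-dh_X.
\end{equation}

A weighted embedding is a fiberwise linear embedding $|\Lambda|_S^*\to L^*$, where $|\Lambda|_S$ is the density bundle.
We fix a positive density $\mu$ on $S$ and evaluate weighted embeddings on the section dual to $\mu$.
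This identifies the manifold of weighted embeddings with the open subset
$$
\mathcal E=\{\phi\in C^\infty(S,M):\text{$\pi\circ\phi$ is an embedding}\}
$$
of $C^\infty(S,M)$.
For $A,B\in T_\phi\mathcal E=\Gamma^\infty(\phi^*TM)$, the canonical $1$-form and its differential are
$$
\theta^{\mathcal E}(A)=\int_S\theta(A)\mu
\qquad\text{and}\qquad
\omega^{\mathcal E}(A,B)=\int_S\omega(A,B)\mu.
$$
The form $\omega^{\mathcal E}$ is weakly non-degenerate.
Indeed, if $A(x)\neq0$, we can choose $B$, supported near $x$, such that $\omega(A,B)$ is non-negative and positive at $x$.

The commuting actions of $g\in\Diff(P,\xi)$ and $f\in\Diff(S)$ are
$$
g\cdot\phi=\hat g\circ\phi
\qquad\text{and}\qquad
\phi\cdot f=\frac{f^*\mu}{\mu}\,(\phi\circ f).
$$
We write $\zeta_X$ and $\zeta_Z$ for the fundamental vector fields of $X\in\mathfrak X(P,\xi)$ and $Z\in\mathfrak X(S)$.
They satisfy
\begin{equation}\label{E:zeta}
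\zeta_X(\phi)=\hat X\circ\phi
\qquad\text{and}\qquad
T\pi\circ\zeta_Z(\phi)=T(\pi\circ\phi)\circ Z.
\end{equation}
Both actions preserve $\theta^{\mathcal E}$, the second by the change of variables formula.
Inserting the fundamental vector fields into $\theta^{\mathcal E}$ therefore gives equivariant moment maps, namely
$$
\langle J_L(\phi),X\rangle=\int_S(h_X\circ\phi)\mu
\qquad\text{and}\qquad
J_R(\phi)=\phi^*\theta\otimes\mu.
$$
These are the maps in \eqref{E:pair}.
The tangent spaces to the two orbits through $\phi$ are
$$
\mathfrak g_\phi=\{\zeta_X(\phi):X\in\mathfrak X(P,\xi)\}
\qquad\text{and}\qquad
\mathfrak h_\phi=\{\zeta_Z(\phi):Z\in\mathfrak X(S)\}.
$$
By the defining property of a moment map,
\begin{equation}\label{E:ker}
\ker T_\phi J_L=\mathfrak g_\phi^\perp
\qquad\text{and}\qquad
\ker T_\phi J_R=\mathfrak h_\phi^\perp.
\end{equation}
Since $\hat g^*\theta=\theta$, the map $J_R$ is invariant under the contact group.
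Hence $\mathfrak g_\phi\subseteq\ker T_\phi J_R$, that is,
\begin{equation}\label{E:easy}
\mathfrak g_\phi\perp\mathfrak h_\phi.
\end{equation}

\subsection{A tubular neighborhood}\label{SS:tube}

Given $\phi_0\in\mathcal E$, we use the embedding $\pi\circ\phi_0$ to regard $S$ as a submanifold of $P$.
Choose an open tubular neighborhood $U$ of $S$, viewed as a vector bundle $r\colon U\to S$ with zero section $S$.
Since $L^*|_U\cong r^*(L^*|_S)$, the section $\phi_0$ of $L^*|_S$ extends to a nowhere vanishing section $\alpha$ of $L^*|_U$.
Writing $(u,t)$ for the covector $t\alpha_u$, we have
$$
M|_U=U\times\mathbb R^\times
\qquad\text{and}\qquad
\phi_0(x)=(x,1).
$$
Sections of $L|_U$ become functions $k$ on $U$, and the homogeneous function corresponding to $k$ is $tk(u)$.

Let $\mathcal A$ be the Fr\'echet space of fiberwise affine functions on $U$,
$$
\ell=a\circ r+b,\qquad a\in C^\infty(S),\quad b\in\Gamma^\infty(U^*).
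$$
Fix $\chi\in C^\infty_c(U)$ equal to $1$ on an open neighborhood $U_0$ of $S$.
For $\ell\in\mathcal A$ we regard $\chi\ell$, extended by zero, as a section of $L$, and we denote the corresponding contact vector field by $X_\ell$.

\subsection{The dual pair}

\begin{theorem}[Haller--Vizman]\label{T:dp}
For every $\phi\in\mathcal E$ we have
$$
\mathfrak g_\phi=\mathfrak h_\phi^\perp
\qquad\text{and}\qquad
\mathfrak h_\phi=\mathfrak g_\phi^\perp.
$$
Consequently, $\ker TJ_L$ and $\ker TJ_R$ are each other's symplectic orthogonal, so \eqref{E:pair} is a symplectic dual pair.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{SS:tube} with $\phi_0=\phi$.
Let $V\subseteq\phi^*TM$ be the kernel of $T(r\circ\pi)$, so that $V_x=U_x\oplus\mathbb R$.
Put $\mathcal V=\Gamma^\infty(V)$.
By \eqref{E:easy} and Lemma~\ref{L:lin} below, it suffices to show that
$$
T_\phi\mathcal E=\mathfrak h_\phi+\mathcal V
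\qquad\text{and}\qquad
T_\phi\mathcal E=\mathfrak g_\phi+\mathcal V^\perp.
$$
Let $A\in T_\phi\mathcal E$.
For the first equality, put $Z=T(r\circ\pi)\circ A\in\mathfrak X(S)$.
As $r\circ\pi\circ\phi=\id_S$, equation \eqref{E:zeta} gives $A-\zeta_Z(\phi)\in\mathcal V$.

For the second, the restriction of $-i_A\omega$ to $V$ is a smooth section of $V^*$.
It therefore has the form
$$
U_x\oplus\mathbb R\ni(v,\tau)\mapsto b(v)+a(x)\tau
$$
with $a\in C^\infty(S)$ and $b\in\Gamma^\infty(U^*)$.
For $\ell=a\circ r+b$, this is also the restriction to $V_x$ of the differential of $h_{X_\ell}=t\chi\ell$ at $(x,1)$.
By \eqref{E:ham} and \eqref{E:zeta}, the vector $A-\zeta_{X_\ell}(\phi)$ is pointwise $\omega$-orthogonal to $V$, so it lies in $\mathcal V^\perp$.

The last assertion of the theorem now follows from \eqref{E:ker}.
\end{proof}

\begin{lemma}\label{L:lin}
Let $T$ be a vector space with a weakly non-degenerate skew form.
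Suppose that $\mathfrak g,\mathfrak h,\mathcal V,\mathcal W$ are subspaces with
$$
\mathfrak g\perp\mathfrak h,\qquad\mathcal V\perp\mathcal W,\qquad T=\mathfrak h+\mathcal V=\mathfrak g+\mathcal W.
$$
Then $\mathfrak g=\mathfrak h^\perp$ and $\mathfrak h=\mathfrak g^\perp$.
\end{lemma}

\begin{proof}
Write $A\in\mathfrak h^\perp$ as $A'+A''$ with $A'\in\mathfrak g$ and $A''\in\mathcal W$.
Then $A''=A-A'$ is orthogonal to $\mathfrak h$ and to $\mathcal V$, so it vanishes.
Thus $\mathfrak h^\perp=\mathfrak g$.
Exchanging $(\mathfrak g,\mathcal W)$ with $(\mathfrak h,\mathcal V)$ gives the other identity.
\end{proof}

\begin{remark}\label{R:compact}
The proof applies equally to the subspace $\{\zeta_{X_\ell}(\phi):\ell\in\mathcal A\}$ of $\mathfrak g_\phi$.
This subspace is therefore all of $\mathfrak g_\phi$.
In particular, the theorem remains true for compactly supported contact vector fields.
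\end{remark}

\section{Level sets of the moment maps}\label{S:levels}

We now turn to the non-linear statements.
We write $\Diff_c(P,\xi)$ for the group of compactly supported contact diffeomorphisms, and $\mathcal E^\rho=J_R^{-1}(\rho)$ for $\rho\in\Omega^1(S,|\Lambda|_S)$.
A map into a contact manifold is called isotropic if it is tangent to the contact distribution.

\subsection{The standard chart of the contact group}\label{SS:chart}

Let $\mathcal P=(M\times M)/\mathbb R^\times$ be the quotient by the diagonal action.
The kernel of $\pr_2^*\theta-\pr_1^*\theta$ descends to a contact structure on $\mathcal P$.
The diagonal is a Legendrian copy of $P$, along which the contact line bundle is $L$.
By the Legendrian neighborhood theorem \cite{Ly,Lo}, there is a contact diffeomorphism $\Xi$ from an open neighborhood of the zero section in the jet bundle $J^1L$ onto an open neighborhood of the diagonal in $\mathcal P$, with $\Xi(0_{\pi(m)})=[m,m]$.

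For $s$ in a suitable open neighborhood $\mathcal N$ of zero in $\Gamma_c^\infty(J^1L)$, the map $\Xi\circ s$ is defined and both of its projections to $P$ are diffeomorphisms.
Its image is then a graph,
\begin{equation}\label{E:graph}
\Xi(s(P))=\{[m,F_s(m)]:m\in M\},
\end{equation}
where $F_s$ is an $\mathbb R^\times$-equivariant diffeomorphism of $M$.
It depends smoothly on $s$, and $F_0=\id_M$.
If $s=j^1k$ with $k\in\Gamma_c^\infty(L)$, then the graph is Legendrian, and $F_s$ is the lift of some $g_k\in\Diff_c(P,\xi)$.
The map $k\mapsto g_k$ is the chart at the identity which defines the Lie group structure on $\Diff_c(P,\xi)$.
This construction is classical, see \cite{Ly} and \cite[Theorem~43.19]{KM}; the formulation with a line bundle is recalled at the beginning of \cite[Section~3]{HV}.

\subsection{The right moment map}

Fix $\phi_0\in\mathcal E$ and keep the notation of Section~\ref{SS:tube}.
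We have $J^1L|_U=\mathbb R\times T^*U$, with $j^1k=(k,dk)$.
A map $G\colon S\to J^1L|_U$ over $y\colon S\to U$ is a pair $(z,p)$ with $z\in C^\infty(S)$ and $p\in\Gamma^\infty(y^*T^*U)$.
It is isotropic if and only if $dz=p\circ Ty$.
Let $\mathcal U$ be the open set of those $G$ for which $y(S)\subseteq U_0$ and $r\circ y\in\Diff(S)$.
For $(\ell,\beta)\in\mathcal A\times\Omega^1(S)$ we put
$$
s(\ell,\beta)=j^1(\chi\ell)+(0,\chi\,r^*\beta)\in\Gamma_c^\infty(J^1L).
$$

\begin{lemma}\label{L:interpol}
For each $G\in\mathcal U$ there is exactly one pair $(\ell,\beta)$ such that $G(S)$ lies in the image of $s(\ell,\beta)$.
This pair depends smoothly on $G$.
Moreover, $G$ is isotropic if and only if $\beta=0$.
\end{lemma}

\begin{proof}
Put $f=r\circ y$.
The condition on $(\ell,\beta)$ reads
$$
z=\ell\circ y\qquad\text{and}\qquad p=(d\ell+r^*\beta)\circ y.
$$
Since $r^*\beta$ vanishes on vertical vectors, this prescribes the value and the derivative at $y(x)$ of the affine function $\ell|_{U_{f(x)}}$.
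We are forced to put
$$
\ell(v)=z(x)+p(x)\bigl(v-y(x)\bigr),\qquad v\in U_{f(x)},
$$
where $v-y(x)$ is viewed as a vertical vector at $y(x)$.
With this choice $p-d\ell\circ y$ annihilates the vertical vectors, so it equals $(r^*\beta)\circ y$ for a unique $\beta$.
Composing with $Ty$ gives
$$
f^*\beta=p\circ Ty-dz.
$$
This proves the last assertion.
The formulas for $\ell$ and $\beta$ also prove smoothness, because inversion in $\Diff(S)$ is smooth.
\end{proof}

\begin{theorem}[Haller--Vizman]\label{T:levels}
Let $\rho\in\Omega^1(S,|\Lambda|_S)$ and $\phi_0\in\mathcal E^\rho$.
\begin{enumerate}[(a)]
\item The level set $\mathcal E^\rho$ is a splitting Fr\'echet submanifold of $\mathcal E$.
\item The map $\Diff_c(P,\xi)\to\mathcal E^\rho$, $g\mapsto g\cdot\phi_0$, has a smooth right inverse near $\phi_0$.
Hence the action on $\mathcal E^\rho$ is locally and infinitesimally transitive, and its orbits are open and closed.
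\item The isotropy group $H$ of $\phi_0$ is a closed splitting Lie subgroup of $\Diff_c(P,\xi)$, and the map in (b) is a smooth principal $H$-bundle over the orbit of $\phi_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\phi\in\mathcal E$ consider $G_\phi=\Xi^{-1}\circ[\phi_0,\phi]\colon S\to J^1L$.
The map $G_{\phi_0}$ is the zero section along $S$.
Thus $G_\phi$ is defined and lies in $\mathcal U$ for all $\phi$ in an open neighborhood $\mathcal O$ of $\phi_0$.
For $\phi\in\mathcal O$ and $s\in\mathcal N$, the definition of the contact structure on $\mathcal P$ and \eqref{E:graph} give
\begin{align}
\text{$G_\phi$ is isotropic}&\iff\phi^*\theta=\phi_0^*\theta\iff\phi\in\mathcal E^\rho,\label{E:iso}\\
G_\phi(S)\subseteq s(P)&\iff\phi=F_s\circ\phi_0.\label{E:inc}
\end{align}

(a) Let $\kappa(\phi)$ be the pair which Lemma~\ref{L:interpol} assigns to $G_\phi$.
On the open set $\mathcal O'$ of pairs with $s(\ell,\beta)\in\mathcal N$, put $\lambda(\ell,\beta)=F_{s(\ell,\beta)}\circ\phi_0$.
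Both maps are smooth and $\kappa(\phi_0)=0$.
For $\phi\in\mathcal O$ and $(\ell,\beta)\in\mathcal O'$, the uniqueness in Lemma~\ref{L:interpol} and \eqref{E:inc} show that
$$
\kappa(\phi)=(\ell,\beta)\iff\phi=\lambda(\ell,\beta).
$$
Hence $\kappa$ and $\lambda$ are mutually inverse diffeomorphisms between the open sets $\kappa^{-1}(\mathcal O')\ni\phi_0$ and $\lambda^{-1}(\mathcal O)\ni0$.
By \eqref{E:iso} and Lemma~\ref{L:interpol}, the level set $\mathcal E^\rho$ is given in this chart by $\beta=0$.

(b) If $\phi\in\mathcal E^\rho$ lies in the domain of the chart, write $\kappa(\phi)=(\ell,0)$ and put $\sigma(\phi)=g_{\chi\ell}$.
Then $\sigma$ is smooth, and $\sigma(\phi)\cdot\phi_0=\lambda(\ell,0)=\phi$ because $s(\ell,0)=j^1(\chi\ell)$.
Differentiating gives infinitesimal transitivity.
As $\phi_0$ was arbitrary, all orbits in $\mathcal E^\rho$ are open, and so they are closed too.

(c) The group $H$ is closed by continuity of the action.
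Taking $\phi=\phi_0$ in \eqref{E:inc}, we see that $g_k\in H$ if and only if $j^1k$ vanishes along $S$.
Such $k$ form the kernel of the continuous projection $k\mapsto\chi\ell_k$ of $\Gamma_c^\infty(L)$, where $\ell_k\in\mathcal A$ is the fiberwise Taylor polynomial of degree one of $k|_U$ at the zero section.
So $H$ is a splitting Lie subgroup.
Over the domain of $\sigma$, the map $(\phi,g')\mapsto\sigma(\phi)g'$, with $g'\in H$, is an $H$-equivariant trivialization.
Its inverse is the smooth map $g\mapsto(g\cdot\phi_0,\sigma(g\cdot\phi_0)^{-1}g)$.
Left translates of this trivialization cover the orbit.
\end{proof}

\subsection{The left moment map}

For completeness we add the corresponding statement for $J_L$.
The transitivity is proved by the support argument of \cite[Proposition~4.2]{HV}.

\begin{proposition}[Haller--Vizman]\label{P:left}
The level sets of $J_L$ are splitting submanifolds of $\mathcal E$, and $\Diff(S)$ acts freely and transitively on each of them.
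\end{proposition}

\begin{proof}
The action is free because $\pi\circ\phi$ is injective, and it preserves $J_L$ by the change of variables formula.
The functional $J_L(\phi)$ on $\Gamma^\infty(L)$ has support $\pi(\phi(S))$.
If $J_L(\phi)=J_L(\phi_0)$, we may therefore reparametrize $\phi$ so that $\phi=c\phi_0$ for a function $c$ on $S$.
Pairing with $X_{a\circ r}$ gives $\int_S(c-1)a\mu=0$ for all $a\in C^\infty(S)$, whence $c=1$.

Now consider the open set of all $\phi\colon S\to M|_U$ for which $f=r\circ\pi\circ\phi$ is a diffeomorphism.
The map $\phi\mapsto(\phi\cdot f^{-1},f)$ is a diffeomorphism from this set onto $\Sigma\times\Diff(S)$, where $\Sigma=\Gamma^\infty(U)\times C^\infty(S,\mathbb R^\times)$ is the manifold of sections of $r\circ\pi$.
Its inverse is given by the action, and it takes the orbit of $\phi_0$ to $\{\phi_0\}\times\Diff(S)$.
\end{proof}

\begin{thebibliography}{99}

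\bibitem{A}
V.~I.~Arnold,
\emph{Mathematical methods of classical mechanics},
2nd ed., Graduate Texts in Mathematics 60, Springer, 1989.

\bibitem{CC}
A.~S.~Cattaneo and I.~Contreras,
\emph{Split canonical relations},
arXiv:1811.10107.

\bibitem{GBV}
F.~Gay-Balmaz and C.~Vizman,
\emph{Dual pairs in fluid dynamics},
Ann. Global Anal. Geom. \textbf{41} (2012), 1--24.

\bibitem{HV}
S.~Haller and C.~Vizman,
\emph{A dual pair for the contact group},
Math. Z. \textbf{301} (2022); arXiv:1909.11014.
Statement numbers refer to the preprint of September 2019.

\bibitem{HM}
D.~D.~Holm and J.~E.~Marsden,
\emph{Momentum maps and measure-valued solutions (peakons, filaments, and sheets) for the EPDiff equation},
in: The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005, 203--235.

\bibitem{KM}
A.~Kriegl and P.~W.~Michor,
\emph{The convenient setting of global analysis},
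Mathematical Surveys and Monographs 53, American Mathematical Society, 1997.

\bibitem{LM}
P.~Libermann and C.-M.~Marle,
\emph{Symplectic geometry and analytical mechanics},
Reidel, 1987.

\bibitem{Lo}
F.~Loose,
\emph{The tubular neighborhood theorem in contact geometry},
Abh. Math. Sem. Univ. Hamburg \textbf{68} (1998), 129--147.

\bibitem{Ly}
V.~V.~Lychagin,
\emph{On sufficient orbits of a group of contact diffeomorphisms},
Math. USSR-Sb. \textbf{33} (1977), 223--242.

\bibitem{MW}
J.~E.~Marsden and A.~Weinstein,
\emph{Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids},
Phys. D \textbf{7} (1983), 305--323.

\bibitem{W83}
A.~Weinstein,
\emph{The local structure of Poisson manifolds},
J. Differential Geom. \textbf{18} (1983), 523--557.

\end{thebibliography}

\end{document}
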